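\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bG{{\mathbb G}}
\def\bL{{\mathbb L}}
\def\bP{{\mathbb P}}
\def\bS{{\mathbb S}}
\def\cC{{\mathcal C}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Mixed Tate periods in Bianchi IX gravity]
{Mixed Tate periods in Bianchi IX gravity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fan, Fathizadeh and Marcolli that
expresses the heat coefficients of the squared Dirac operator of a Bianchi IX
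metric through periods of mixed Tate motives. The period formula, whose
original statement needs two corrections, comes from a Gaussian integral at a
single point. One affine bundle then gives both the Grothendieck classes and an
explicit decomposition of the motives into Tate motives.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proof of the theorem of Fan, Fathizadeh and
Marcolli \cite{FFM} on periods and motives in the spectral action \cite{CCact}
of Bianchi IX metrics. For Robertson--Walker metrics, the rationality of the
Seeley--DeWitt coefficients was predicted in \cite{CC} and established in
\cite{FGK}, and their relation to mixed Tate motives was found in \cite{FM}. In
\cite{FFMRat} rationality was carried over to the Bianchi IX case. In
\cite{FFM} it was then shown that each coefficient is a period integral on the
complement of a quadric and two hyperplanes (Theorem~3.7), that the
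Grothendieck class of this complement is an explicit polynomial in the
Lefschetz class (Proposition~4.2), and that the associated relative motive is
mixed Tate (Theorem~4.3). We quote the arXiv version throughout, and we know of
no other proof. The three statements correspond to Theorem~\ref{periodthm},
Proposition~\ref{classes} and Theorem~\ref{motivethm} below.

\smallskip

Our argument rests on two observations. The first is that, by homogeneity, the
coefficient is a Gaussian integral over a single cotangent space, and that polar
coordinates turn this into the required period. No use is made of the
noncommutative residue, the explicit lower order symbols, the deformation of
cycles, or the parity argument and trigonometric substitution of \cite{FFM}.
The second is that the variety is a product, whose only factor of dimension
greater than one is an affine bundle over
$(\A^{n+1}\smallsetminus 0)\times\bG_m$. This replaces the recursion for the
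Grothendieck classes, the motivic decomposition of projective quadrics, and the
passage through their cones. It also determines the motive completely.

\smallskip

Both observations have precedents. Spatial homogeneity is central to \cite{FGK}
and \cite{FFMRat}. Proposition~\ref{sphere} is a pointwise form, proved here
directly, of the residue formula of \cite{FFMRat}, where the auxiliary
dimensions were introduced; for the general relation between residues and heat
coefficients see \cite{Wod}, \cite{Ack}, \cite{BM}. The affine bundle is a
variant of the well-known projection of the quadric $\sum y_jz_j=1$ onto
punctured affine space, see the introduction of \cite{ADF}.

\smallskip

The period formula of \cite{FFM} needs two corrections. It is printed with a
square as domain for two of the variables, and then it diverges: the square
should be a quarter disc. Its integrand also has in general an additional pole,
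which we avoid by freezing the angular variables. We keep the same variety,
divisor and normalization. In \S\ref{compSec}, which is not needed for the main
proof, we justify both corrections and prove the formula for the original
integrand as well.

\section{The Dirac operator of a Bianchi IX metric}\label{DiracSec}

Let $w_1,w_2,w_3$ be smooth positive functions of $t$, and put $v=w_1w_2w_3$.
The Bianchi IX metric is
\[
ds^2=v\,dt^2+\sum_{a=1}^3\frac{v}{w_a^2}\,\sigma_a^2 ,
\]
where $\sigma_1,\sigma_2,\sigma_3$ is a left-invariant coframe on $SU(2)$ with
$d\sigma_1=\sigma_2\wedge\sigma_3$ and cyclically. We use coordinates
$x=(t,\eta,\phi,\psi)$, with Euler angles $0<\eta<\pi$, $\phi\in\R/2\pi\Z$ and
$\psi\in\R/4\pi\Z$. The invariant measure $\sin\eta\,d\eta\,d\phi\,d\psi$ has
total mass $16\pi^2$, and the frame dual to the $\sigma_a$ is
\begin{align*}
E_1&=-\sin\psi\,\partial_\eta
 +\frac{\cos\psi}{\sin\eta}\,(\partial_\phi-\cos\eta\,\partial_\psi),\\
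E_2&=\cos\psi\,\partial_\eta
 +\frac{\sin\psi}{\sin\eta}\,(\partial_\phi-\cos\eta\,\partial_\psi),
\qquad E_3=\partial_\psi .
\end{align*}
Like \cite{FFM}, we start from the expression for the Dirac operator in
\cite[\S 2]{FFMRat}. It reads $D=v^{-1/2}D_0$, with
\begin{equation}\label{Dirac}
D_0=\gamma^1\Big(\partial_t+\frac{v'}{4v}\Big)
+\sum_{a=1}^3w_a\gamma^{a+1}E_a
-\frac v4\Big(\sum_{a=1}^3\frac1{w_a^2}\Big)\gamma^2\gamma^3\gamma^4 ,
\end{equation}
where the $\gamma^j$ are anticommuting $4\times4$ matrices of square $-I$.

\smallskip

We regard the derivatives $\omega_{a,j}=w_a^{(j)}(t)$ as variables and set
\[
\cR=\Q[\omega_{a,0}^{\pm1},\omega_{a,1},\omega_{a,2},\dots],\qquad
\cS=\cR[(\sin\eta)^{\pm1},\cos\eta,\sin\psi,\cos\psi].
\]
Let $\cC$ be the $\cS$-algebra generated by the $\gamma^j$. It is stable under
differentiation in $x$. Its elements have trace in $\cS$, since a product of
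gamma matrices is either $\pm I$ or traceless. The operator
\[
D^2=\frac1v\,D_0^2-\frac{v'}{2v^2}\,\gamma^1D_0
\]
has coefficients in $\cC$. Its symbol is therefore $p_2+p_1+p_0$, where $p_m$ is
a homogeneous polynomial of degree $m$ in $i\xi$ over $\cC$, involving
derivatives of the $w_a$ of order at most $2-m$.

\smallskip

As coordinates on the cotangent space we take, following \cite{FFM},
\[
(\zeta_1,\zeta_2,\zeta_3,\zeta_4)
=\big(\xi_1,\,-\langle\xi,E_1\rangle,\,\langle\xi,E_2\rangle,\,
\langle\xi,E_3\rangle\big).
\]
This linear substitution has determinant $\pm1/\sin\eta$. Thus it is invertible
over $\cS$, and $d^4\xi=\sin\eta\,d^4\zeta$. The principal symbol becomes the
scalar
\[
p_2=\sum_{j=1}^4W_j^2\zeta_j^2,\qquad
(W_1,W_2,W_3,W_4)=v^{-1/2}\,(1,-w_1,w_2,w_3).
\]

\section{Heat coefficients and periods}

The Seeley--DeWitt coefficients are defined by the expansion
$\Tr(e^{-sD^2})\sim\sum_n a_{2n}s^{n-2}$ as $s\to0^+$. Our only analytic input is
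their classical local formula, valid for any operator of Laplace type in
dimension four, see \cite[\S 1.7]{Gil} or the summary in \cite[\S 3]{FFMRat}. Put
$r_0=(p_2-\lambda)^{-1}$ and
\begin{equation}\label{rec}
r_j=-\sum_{\substack{0\le l<j,\ 0\le m\le2\\ l+|\nu|+2-m=j}}
\frac1{\nu!}\,\big((-i\partial_\xi)^\nu r_l\big)\,(\partial_x^\nu p_m)\,r_0
\qquad(j\ge1),
\end{equation}
where $\nu$ is a multi-index. With a contour running clockwise around
$\lambda=p_2$, let
\begin{equation}\label{local}
e_{2n}(x)=\frac1{(2\pi)^4}\int_{\R^4}\frac1{2\pi i}
\oint e^{-\lambda}\tr r_{2n}\,d\lambda\,d^4\xi .
\end{equation}
Then the density $e_{2n}(x)\,d^4x$ is independent of the coordinates and of the
frame, and its integral is $a_{2n}$. We fix $n\ge1$. As in \cite{FFM}, the object
of study is the coefficient with the time integration left out,
\[
\alpha_{2n}=\int e_{2n}(x)\,d\eta\,d\phi\,d\psi .
\]

\subsection{The coefficients as Gaussian integrals}

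\begin{lem}\label{shape}
We have a finite sum $\tr r_{2n}=\sum_{k>n}f_k\,r_0^k$, where
$f_k\in\cS[\zeta_1,\dots,\zeta_4]$ is homogeneous of degree $2k-2n-2$ and involves
only the $\omega_{a,j}$ with $j\le2n$.
\end{lem}

\begin{proof}
The operator $-i\partial_\xi$ is differentiation with respect to $i\xi$, and
$\partial_\xi r_0=-r_0^2\,\partial_\xi p_2$. Induction on \eqref{rec} therefore
shows that $r_j$ is a finite sum of terms $P\,r_0^k$, where $P$ is a homogeneous
polynomial of degree $2k-j-2$ in $i\xi$ over $\cC$, involving derivatives of the
$w_a$ of order at most $j$. For $j=2n$ the degree is even, so $P\in\cC[\xi]$. Now
take the trace and express $\xi$ in terms of $\zeta$.
\end{proof}

The last assertion of the next statement is the rationality theorem of
\cite{FFMRat}.

\begin{prop}\label{gauss}
At every point $(\eta,\psi)$ with $0<\eta<\pi$ we have
\begin{equation}\label{gausseq}
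\alpha_{2n}=\frac1{\pi^2}\sum_k\frac1{(k-1)!}
\int_{\R^4}f_k\,e^{-p_2}\,d^4\zeta .
\end{equation}
In particular, $\alpha_{2n}\in\cR$.
\end{prop}

\begin{proof}
By \eqref{Dirac}, the left translations of $SU(2)$ commute with $D$, so they
preserve the density $e_{2n}\,d^4x$. Hence $e_{2n}/\sin\eta$ depends on $t$ alone,
and $\alpha_{2n}=16\pi^2e_{2n}/\sin\eta$. We obtain \eqref{gausseq} by inserting
Lemma~\ref{shape} in \eqref{local} and using
\[
\frac1{2\pi i}\oint e^{-\lambda}r_0^k\,d\lambda=\frac{e^{-p_2}}{(k-1)!},
\qquad d^4\xi=\sin\eta\,d^4\zeta .
\]
At $(\eta,\psi)=(\pi/2,0)$ the $f_k$ have coefficients in $\cR$. The integral of a
monomial against $e^{-p_2}$ vanishes unless all exponents are even. For
$\prod\zeta_j^{2m_j}$ it is a rational multiple of
$\pi^2\prod|W_j|^{-2m_j-1}=\pi^2\,v\prod W_j^{-2m_j}$, which lies in $\pi^2\cR$.
\end{proof}

\subsection{The coefficients as periods}

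We add variables $\zeta_5,\dots,\zeta_{2n+2}$, put $W_j=1$ for $j\ge5$, and define
\[
Q=Q_{W,2n}=\sum_{j=1}^{2n+2}W_j^2\zeta_j^2,\qquad
\tau(\eta,\psi,\zeta)=\sum_k\frac{f_k}{Q^k}.
\]
The function $\tau$ is homogeneous of degree $-2n-2$ in $\zeta$. The volume form
of the unit sphere $\bS^{2n+1}=\{\sum\zeta_j^2=1\}\subset\R^{2n+2}$ is the
restriction of
\[
\sigma_\zeta=\sum_j(-1)^{j-1}\zeta_j\,
d\zeta_1\wedge\dots\wedge\widehat{d\zeta_j}\wedge\dots\wedge d\zeta_{2n+2}.
\]

\begin{prop}\label{sphere}
At every point $(\eta,\psi)$ with $0<\eta<\pi$ we have
\begin{equation}\label{sphereeq}
\int_{\bS^{2n+1}}\tau(\eta,\psi,\zeta)\,\sigma_\zeta=2\pi^{n+1}\alpha_{2n}.
\end{equation}
\end{prop}

\begin{proof}
Each of the $2n-2$ new variables contributes a Gaussian factor $\sqrt\pi$, so
\eqref{gausseq} can be written as
\[
\pi^{n+1}\alpha_{2n}
=\sum_k\frac1{(k-1)!}\int_{\R^{2n+2}}f_k\,e^{-Q}\,d^{2n+2}\zeta .
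\]
Pass to polar coordinates. Since $f_k$ has degree $2k-2n-2$, the radial integral
in the $k$-th term is
$\int_0^\infty\rho^{2k-1}e^{-\rho^2Q}\,d\rho=(k-1)!/(2Q^k)$.
\end{proof}

In $\A^{2n+4}$, with coordinates $(\mu_1,\mu_2,\zeta_1,\dots,\zeta_{2n+2})$, let
$H_\pm=\{\mu_2=\pm1\}$. The variety and the divisor considered in \cite{FFM} are
\[
X=\A^{2n+4}\smallsetminus\big(H_+\cup H_-\cup\{Q=0\}\big),\qquad
\Sigma=\{\mu_1\mu_2(\mu_1-1)(\mu_2-1)=0\}.
\]
By the pair $(X,\Sigma)$ we mean $(X,\Sigma\cap X)$. We set
\[
b_{-2n-2}(\zeta)=\tau(\pi/2,0,\zeta),\qquad
\Omega_{2n}=\frac{b_{-2n-2}}{1-\mu_2^2}\,d\mu_1\wedge d\mu_2\wedge\sigma_\zeta ,
\]
and we consider the semi-algebraic set
\[
A_{2n}=\{\mu_1>0,\ \mu_2>0,\ \mu_1^2+\mu_2^2<1\}\times\bS^{2n+1}.
\]

\begin{thm}\label{periodthm}
Suppose that the values $\omega_{a,j}$, $j\le2n$, are algebraic. Then
$\Omega_{2n}$ is a regular algebraic differential form on $X$, defined over
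$\bar\Q$, and $\alpha_{2n}$ is a period in the sense of \cite{KoZa}, given by the
absolutely convergent integral
\begin{equation}\label{period}
\alpha_{2n}=\frac1{\pi^{n+2}}\int_{A_{2n}}\Omega_{2n}.
\end{equation}
Moreover, the value $\pi^{n+2}\alpha_{2n}$ of the integral is a period of
$H^{2n+3}(X,\Sigma)$.
\end{thm}

\begin{proof}
By Lemma~\ref{shape} we have $b_{-2n-2}\in\cR[\zeta,Q^{-1}]$, which gives the
assertion on $\Omega_{2n}$. By Proposition~\ref{gauss} the number $\alpha_{2n}$ is
algebraic, hence a period. As $Q$ is positive definite, $b_{-2n-2}$ is bounded on
the sphere. The integral over $A_{2n}$ is thus the product of \eqref{sphereeq} and
\[
\int_0^1\int_0^{\sqrt{1-\mu_2^2}}\frac{d\mu_1\,d\mu_2}{1-\mu_2^2}
=\int_0^1\frac{d\mu_2}{\sqrt{1-\mu_2^2}}=\frac\pi2 ,
\]
which proves \eqref{period}.

Since $b_{-2n-2}$ has degree $-2n-2$, Euler's identity shows that $\Omega_{2n}$ is
closed. It restricts to zero on each component of $\Sigma$, so it defines a
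relative de Rham class. The compact chain
\[
\Gamma=[0,1]\times\{|\mu_2+1|=1\}\times\bS^{2n+1}\subset X(\C)
\]
has its boundary in $\Sigma$. The integral of $d\mu_2/(1-\mu_2^2)$ around the
circle is $\pi i$, so \eqref{sphereeq} gives
$\int_\Gamma\Omega_{2n}/(2i)=\pi^{n+2}\alpha_{2n}$.
\end{proof}

\subsection{Comparison with the original integrand}\label{compSec}

For $\lambda=-\zeta_5^2-\dots-\zeta_{2n+2}^2$, the recursion \eqref{rec} is the one
used in \cite{FFM} for the parametrix of $D^2$ plus the Laplacian of a flat torus.
Thus $\tau$ is the function called $\tr(\sigma_{-2n-2})$ there. In place of our
$b_{-2n-2}$, that paper uses a function $\tilde b(\mu,\zeta)$, obtained by deleting
from $\tau$ the terms that are odd in any of $\sin\eta$, $\cos\eta$, $\sin\psi$,
$\cos\psi$, and substituting
\[
\sin^2\psi=\mu_2^2,\qquad\cos^2\eta=\frac{\mu_1^2}{1-\mu_2^2}.
\]
For positive $\mu_1,\mu_2$, the region $0<\eta,\psi<\pi/2$ corresponds to the
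quarter disc in $A_{2n}$.

\begin{prop}\label{original}
We have $\int_{\bS^{2n+1}}\tilde b\,\sigma_\zeta=2\pi^{n+1}\alpha_{2n}$ as rational
functions of $\mu$. Hence \eqref{period} also holds with $\tilde b$ in place of
$b_{-2n-2}$, the sphere being integrated first.
\end{prop}

\begin{proof}
The left side of \eqref{sphereeq} is meromorphic in $(\eta,\psi)\in\C^2$, so that
identity holds whenever $\sin\eta\ne0$. Deleting the odd terms amounts to averaging
$\tau(\eta',\psi',\zeta)$ over $\eta'\in\{\pm\eta,\pi\pm\eta\}$ and
$\psi'\in\{\pm\psi,\pi\pm\psi\}$, which therefore does not change the integral.
\end{proof}

\begin{rem}{\rm
Both corrections to \cite[Theorem~3.7]{FFM} are necessary. The domain printed
there is $(0,1)^2\times\bS^{2n+1}$. By Proposition~\ref{original}, the integral
over it is $2\pi^{n+1}\alpha_{2n}\int_0^1d\mu_2/(1-\mu_2^2)$, which diverges
whenever $\alpha_{2n}\ne0$. This happens for $n=1$ and $w_a\equiv1$, where
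$\alpha_2=-1/2$ by \cite[\S 3]{FFMRat}. In the same example \eqref{rec} gives
$f_k=0$ for $k>5$ and $f_5=-12\,(\partial_{\xi_2}p_2\,\partial_\eta p_2)^2$, whence
\[
Q^5\,\tilde b\,\big|_{\mu_2=0}\equiv
-192\,\zeta_2^2\zeta_3^2\Big(\zeta_4^2+\frac{\mu_1^2}{1-\mu_1^2}\,\zeta_2^2\Big)
\pmod Q .
\]
The pole at $\mu_1=\pm1$ shows that $\tilde b$, unlike $b_{-2n-2}$, is not regular
on $X$.}
\end{rem}

\section{The underlying motives}

From now on $\K$ is any number field containing $i=\sqrt{-1}$, and
$W_1,\dots,W_4$ are arbitrary elements of $\K^\times$. The form $Q$ does not involve
$\mu_1,\mu_2$, and the component $\mu_2=1$ of $\Sigma$ does not meet $X$. Hence
\begin{equation}\label{product}
X=\A^1\times C\times U,\qquad\Sigma\cap X=T\times U,
\end{equation}
where
\begin{gather*}
C=\A^1\smallsetminus\{\pm1\},\qquad U=\A^{2n+2}\smallsetminus\{Q=0\},\\
T=(\{0,1\}\times C)\cup(\A^1\times\{0\}).
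\end{gather*}

\subsection{The quadratic form and an affine bundle}

\begin{lem}\label{bundle}
The variety $U$ is a Zariski locally trivial $\A^n$-bundle over
$(\A^{n+1}\smallsetminus0)\times\bG_m$.
\end{lem}

\begin{proof}
In the linear coordinates
\[
y_j=W_{2j-1}\zeta_{2j-1}+iW_{2j}\zeta_{2j},\qquad
z_j=W_{2j-1}\zeta_{2j-1}-iW_{2j}\zeta_{2j},
\]
we have $Q=\sum_{j=1}^{n+1}y_jz_j$. The bundle map is $(y,z)\mapsto(y,Q)$. Over the
open set $y_j\ne0$ one solves for $z_j$, and the other $n$ coordinates of $z$ are
free.
\end{proof}

\subsection{Classes in the Grothendieck ring}

Let $\bL=[\A^1]$ in the Grothendieck ring $K_0(\cV_\K)$ of varieties over $\K$, and
let $Z\subset\bP^{2n+1}$ be the projective quadric $Q=0$.

\begin{prop}\label{classes}
We have $[Z]=(1+\bL^n)(1+\bL+\dots+\bL^n)$ and
\begin{gather*}
[U]=\bL^{2n+2}-\bL^{2n+1}-\bL^{n+1}+\bL^n,\\
{[\A^{2n+4}\smallsetminus\{Q=0\}]}=\bL^{2n+4}-\bL^{2n+3}-\bL^{n+3}+\bL^{n+2},\\
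{[X]}=\bL^{2n+4}-3\bL^{2n+3}+2\bL^{2n+2}-\bL^{n+3}+3\bL^{n+2}-2\bL^{n+1}.
\end{gather*}
\end{prop}

\begin{proof}
The class of a Zariski locally trivial bundle is the product of the classes of
fibre and base, as one sees by stratifying the base. So Lemma~\ref{bundle} gives
$[U]=\bL^n(\bL^{n+1}-1)(\bL-1)$, and the other two displayed classes are $\bL^2[U]$
and $\bL(\bL-2)[U]$. In $Z$, the locus $y=0$ is a $\bP^n$. Its complement is an
$\A^n$-bundle over $\bP^n$ by projection to $y$: where $y_j\neq 0$, normalize
$y_j=1$ and solve for $z_j$.
\end{proof}

\subsection{The relative motive}

We work in Voevodsky's triangulated category of geometric motives over $\K$, with
integer coefficients. The mixed Tate motives form the triangulated subcategory
generated by the $\Z(k)$, and $\m(X,\Sigma)$ is the cone of
$\m(\Sigma\cap X)\to\m(X)$. We use three general properties, see
\cite[\S\S 2.1, 3.5, 4.1]{Voe}.
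\begin{itemize}
\item Products and homotopy: $\m(Y\times Y')=\m(Y)\otimes\m(Y')$ and
$\m(\A^1)=\Z$.
\item Mayer--Vietoris: for a cover $Y=Y_1\cup Y_2$ by two open, or by two closed,
subvarieties there is a distinguished triangle
\[
\m(Y_1\cap Y_2)\to\m(Y_1)\oplus\m(Y_2)\to\m(Y)\to\m(Y_1\cap Y_2)[1].
\]
The closed case is an instance of the abstract blow-up triangle.
\item Gysin: for $Y$ smooth and $F\subset Y$ smooth and closed of codimension $d$
there is a distinguished triangle
\[
\m(Y\smallsetminus F)\to\m(Y)\to\m(F)(d)[2d]\to\m(Y\smallsetminus F)[1].
\]
\end{itemize}
If $F\subset\A^d$ consists of $r$ rational points, any rational point outside $F$
splits the Gysin triangle, so that
\begin{equation}\label{punctured}
\m(\A^d\smallsetminus F)\simeq\Z\oplus\Z(d)[2d-1]^{\oplus r}.
\end{equation}

\begin{thm}\label{motivethm}
Over $\K$, the motives $\m(X)$ and $\m(X,\Sigma)$ are mixed Tate, and
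\[
\m(X,\Sigma)\simeq
\Big(\Z(1)[2]\oplus\Z(2)[3]\oplus\Z(n+2)[2n+3]\oplus\Z(n+3)[2n+4]\Big)^{\oplus2}.
\]
\end{thm}

\begin{proof}
The projection of a Zariski locally trivial $\A^n$-bundle induces an isomorphism of
motives, by homotopy invariance and Mayer--Vietoris induction on the number of
trivializing open sets. Lemma~\ref{bundle} and \eqref{punctured} therefore give
\[
\m(U)\simeq\big(\Z\oplus\Z(n+1)[2n+1]\big)\otimes\big(\Z\oplus\Z(1)[1]\big).
\]
Likewise $\m(C)\simeq\Z\oplus N$, where $\Z$ comes from the point $0\in C$ and
$N=\Z(1)[1]^{\oplus2}$. In particular $\m(X)\simeq\m(C)\otimes\m(U)$ is mixed Tate.

The curve $T$ is an affine line with two copies of $C$ attached, each at its point
$0$. In the Mayer--Vietoris triangle
$\Z^{\oplus2}\to\m(C)^{\oplus2}\oplus\m(\A^1)\to\m(T)$, the first map is split
injective with complement $N^{\oplus2}\oplus\m(\A^1)$. So
$\m(T)\simeq\Z\oplus N\oplus N$. The map to $\m(\A^1\times C)\simeq\Z\oplus N$ is the
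identity on $\Z$ and on each copy of $N$, hence its cone is $N[1]$. By
\eqref{product} we obtain $\m(X,\Sigma)\simeq N[1]\otimes\m(U)$, which is the stated
sum.
\end{proof}

\begin{rem}{\rm
For $n=1$ the variety $U$ is isomorphic to $GL_2$, and the map of
Lemma~\ref{bundle} sends a matrix to its first row and its determinant. For every
$n\geq1$, Theorem~\ref{motivethm} gives
$H^{2n+3}(X,\Sigma)\simeq\Q(-n-2)^{\oplus2}$, whose periods lie in
$\K\,\pi^{n+2}$. This accounts for the power of $\pi$ in \eqref{period}.}
\end{rem}

\end{document}
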